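\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}[1]{\ensuremath{\mathbf{C}^{#1}}}
\newcommand{\CP}[1]{\ensuremath{\mathbf{CP}^{#1}}}
\newcommand{\Sym}[1]{\ensuremath{\mathcal{S}_{#1}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}

\allowdisplaybreaks

\begin{document}

\title[Unique factorization of critically finite maps]
{Unique factorization of critically finite maps with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crass found a unique \Sym{n}-symmetric map of degree $n+1$ on \CP{n-2}
whose critical set consists of the mirrors of the action. We study the
symmetric holomorphic maps whose critical \emph{values} lie on the
mirrors, with no hypothesis on the critical set. For $n\geq5$, Crass's
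map is the only one of degree at most $n+1$; this fails for $n=4$. For
$n\geq600$ we classify these maps in every degree. They form a free
semigroup on explicit generators of degrees $n+1,2n+1,3n+1,\dots$. As a
consequence, they all have the same superattracting points, and the
basins of these points are dense and fill the Fatou set.
\end{abstract}
\maketitle

\section{Overview}

The group \Sym{n} acts on \CP{n-2} as a reflection group. Crass
\cite{crass} proved that exactly one equivariant map $g$ of degree $n+1$
is doubly critical on the $\binom n2$ mirrors, and that this map is
holomorphic and critically finite. Ueno \cite{ueno} proved Crass's
conjecture on the Fatou set of $g$. The Fatou set of a critically finite
map has since been determined by Astorg \cite{astorg} under
transversality and hyperbolicity assumptions, and by Sun and Zhao
\cite{sz} in general. The map $g$ is the first of a sequence $g_b$, of
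degree $nb+1$, whose members arise in Teichm\"uller theory
\cite{bekp,koch} and in the theory of Coxeter multiarrangements
\cite{terao,yosh}.

Crass's uniqueness theorem prescribes the critical set. Critical
finiteness, however, only calls for control of the critical values. Call
a holomorphic equivariant map of degree at least $2$ \emph{admissible} if
its critical values lie on the mirrors. Equivalently, it is critically
finite and its postcritical set lies on the mirrors. Its critical set may
have any number of singular components of any degree. We prove the
following.

\begin{itemize}
\item An admissible map of degree at most $n(n-2)/2$ is one of the $g_b$.
For $n\geq5$, it follows that $g$ is the only admissible map of degree at
most $n+1$. For $n=4$ there is another.
\item For $n\geq600$, every admissible map is a composition
$$g_{b_1}\circ g_{b_2}\circ\dots\circ g_{b_s}$$
in exactly one way.
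\end{itemize}
Thus, for $n\geq600$, the admissible maps of degree $d$ correspond to the
ordered factorizations of $d$ into factors $nb+1$ with $b\geq1$. The
threshold $600$ comes from the estimates. We do not settle the
classification in high degree for $5\leq n<600$.

The argument has three parts:
\begin{enumerate}
\item a formula for the intersections of the critical components, which
forces all but a fraction $O(1/n)$ of them to be ordinary triple
crossings, whatever the degree of the map $f$
\item the construction of a map $y$ from these crossings, and the proof
that $f=g_b\circ y$
\item the consequences for global dynamics.
\end{enumerate}
The exceptional map for $n=4$ appears at the end.

Several ideas are borrowed. The sum of squares in the first part is
modeled on the treatment of the Hirzebruch quadratic form by de Borbon
and Panov \cite{dbp}. Passing from incidences to a pencil recalls the
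multinets of Falk and Yuzvinsky \cite{fy}, and we use Bogomolov's
inequality for this purpose in the manner of Reider \cite{reider}.

\section{\Sym{n} and its mirrors in \CP{n-2}}

Throughout, $n\geq4$.

\subsection{Coordinates and flats}

Let $V=\CC{n}/\mathbf{C}(1,\dots,1)$, so that $\mathbf{P}V=\CP{n-2}$. For
any tuple $x$, write $x_{ij}=x_i-x_j$. The \emph{mirrors} are the
hyperplanes $H_{ij}=\{x_{ij}=0\}$, and $X$ is their union. A \emph{flat}
is an intersection of mirrors. The flats that are points of \CP{n-2} are
the \emph{vertices}; these are the $p_m$-points of \cite{crass}.

A holomorphic map $f$ of degree $d$ lifts to a homogeneous map
$F:V\to V$ with $F^{-1}(0)=\{0\}$. Such an $F$ is finite, so the preimage
of a flat has the same codimension as the flat. If $f$ is equivariant,
then $F\circ\sigma=\chi(\sigma)\,\sigma\circ F$ for a character $\chi$ of
\Sym{n}. Were $\chi$ the sign, $F$ would send $H_{12}$ into a line. Hence
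$F$ commutes with \Sym{n} and preserves each mirror.

We use the same letter for a form and its divisor. The group \Sym{n-2}
will always be the one that fixes the indices $1$ and $2$.

\subsection{The basic maps}

Given positive integers $a_1,\dots,a_s$, define a map $G$ on
$\CC{s}/\mathbf{C}(1,\dots,1)$ by
\begin{equation}\label{eq:basic}
G_{ij}(x)=\int_{x_j}^{x_i}\prod_{l=1}^s(t-x_l)^{a_l}\,dt.
\end{equation}
It takes the critical points of a polynomial to its critical values. The
next fact is known \cite{bekp,koch}.

\begin{lemma}\label{lm:basic}
The map $G$ is finite of degree $1+\sum a_l$. Up to a nonzero constant,
$\Jac G=\prod_{i<j}x_{ij}^{a_i+a_j}$. The form $G_{ij}$ is divisible by
$x_{ij}$ exactly $a_i+a_j+1$ times.
\end{lemma}

\begin{proof}
Suppose that $G(x)=0$ and that the $x_l$ take $p$ distinct values. Some
primitive of the integrand vanishes at all of them, and so has at least
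$p+\sum a_l$ zeros. Thus $p=1$. The substitution $t=x_j+\tau x_{ij}$
shows that $x_{ij}^{a_i+a_j+1}$ divides $G_{ij}$. Therefore the stated
product divides $\Jac G$. Both have degree $(s-1)\sum a_l$, which gives
the remaining claims.
\end{proof}

Let $G_b$ be the map with $s=n$ and all $a_l=b$, and let $g_b$ be its
projectivization. Each $g_b$ is admissible, and $g_1$ is Crass's map. A
composition of admissible maps is admissible.

We shall divide by the Jacobian matrix $G_b'$. When $y$ is the identity,
the following lemma is contained in the results of Terao and Yoshinaga
\cite{terao,yosh}.

\begin{lemma}\label{lm:divide}
Let $F,y:V\to V$ be finite homogeneous maps and set
$$\zeta=G_b'(y)^{-1}F.$$
Then $\zeta$ is homogeneous of degree $\deg F-nb\deg y$ and is regular
off $y^{-1}(X)$. Suppose that an irreducible form $D$ divides $y_{ij}$
exactly $\nu\geq1$ times and $F_{ij}$ exactly $e$ times. Then $\zeta$ has
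a pole of order at most $\max(0,2b\nu-e)$ along $D$. If $e>2b\nu$, then
$\zeta_{ij}$ vanishes on $D$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lm:basic}. A general point of $D$
goes under $y$ to a general point of $H_{ij}$. Take $x_{ij}$ as the first
coordinate on $V$. Near that point of $H_{ij}$, the first row of $G_b'$
is $x_{ij}^{2b}$ times a covector whose value on $H_{ij}$ is a nonzero
multiple of $dx_{ij}$. Removing the factor $x_{ij}^{2b}$ leaves an
invertible matrix $M$. The first entry of $M(y)\zeta$ is
$F_{ij}/y_{ij}^{2b}$ and the others are regular. Both remaining claims
follow.
\end{proof}

\section{Equivariants branched over the mirrors}

Let $F$ be the lift of an admissible map of degree $d$. Factor
$F_{12}=\prod D^{e_D}$ into powers of distinct irreducible forms, and put
$$
R_{12}=\prod D^{e_D-1},\qquad C_{12}=\prod_{e_D>1}D,\qquad
U_{12}=\prod_{e_D=1}D.
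$$
Define $R_{ij},C_{ij},U_{ij}$ in the same way. Their degrees $r,c,u$ do
not depend on $i,j$, and $d=r+c+u$.

At a general point of $D$, the map $F$ has the form
$(z_1^{e_D},z_2,\dots,z_{n-1})$. Each critical component maps onto a
mirror, so $\Jac F=\prod_{i<j}R_{ij}$ up to a constant. Comparison of
degrees gives
\begin{equation}\label{eq:degree}
d=1+\frac n2\,r,\qquad u=\frac{n-2}{2}\,r-(c-1),\qquad r\geq c\geq1.
\end{equation}

\subsection{Local structure}

\begin{lemma}\label{lm:local}
Suppose that the smallest flat $L$ containing $F(x)$ has codimension $1$
or $2$. Write $V=N\oplus L$. There are local coordinates $(z,v)$ at $x$
in which
$$F(z,v)=(\gamma(z),v)\in N\oplus L.$$
Here $z(x)=0$, and the components of $\gamma$ are weighted homogeneous
polynomials of a common weight, for positive rational weights on $z$.
\end{lemma}

\begin{proof}
A vector field near $F(x)$ that is tangent to the mirrors lifts to a
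holomorphic vector field near $x$. The normal form above shows this away
from a set of codimension $2$, and Hartogs' theorem does the rest. The
lifts of the constant fields along $L$ commute, and their flows give the
product form, with $\gamma$ a finite germ.

The Euler field of $N$ also lifts. Therefore the rotations $e^{i\theta}$
of a small ball in $N$ lift to a flow on its preimage under $\gamma$. At
time $2\pi$ this flow is a deck transformation, which has finite order.
We obtain a circle action fixing the origin, and such an action is linear
and diagonal in suitable coordinates. Its rates of rotation are rational
weights for which each monomial of $\gamma$ has weight $1$. Since
$\gamma$ is finite, it contains a pure power of each variable. Hence the
weights are positive.
\end{proof}

In codimension $2$, rescale the weights of $z_1,z_2$ to be
$$\alpha\leq\beta,\qquad\alpha\beta=1,$$
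and let $\delta$ be the weight of $\gamma$. Write $\alpha/\beta=s/t$ in
lowest terms. A weighted homogeneous polynomial is a product of
\emph{branches}
$$z_1,\qquad z_2,\qquad z_2^s-\lambda z_1^t\quad(\lambda\neq0),$$
whose weights are $\alpha$, $\beta$, and $s\beta$. We use three
elementary facts.
\begin{itemize}
\item Two distinct branches have total weight at least $\alpha+\beta$.
\item Their intersection multiplicity is the product of their weights.
\item The Jacobian of $\gamma$ has weight $2\delta-\alpha-\beta$.
\end{itemize}

\begin{lemma}\label{lm:meet}
Two distinct components of $F_{12}$ meet only at points where
$F_1=F_2=F_l$ for some $l\geq3$.
\end{lemma}

\begin{proof}
The intersection has pure codimension $2$, so it suffices to treat the
points covered by Lemma~\ref{lm:local}. If $L=H_{12}$, then $F_{12}$ is a
power of a coordinate. Suppose that $L=H_{12}\cap H_{pq}$ with
$p,q\geq3$. The weight of the Jacobian shows that the distinct branches
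of $F_{12}F_{pq}$ have total weight $\alpha+\beta$. Again $F_{12}$ has
only one branch.
\end{proof}

\subsection{Junctions}

A \emph{junction} is an irreducible component $Z$ of $\{F_1=F_2=F_3\}$.
Apply Lemma~\ref{lm:local} at a general point of $Z$. For a real divisor
$A$ supported on $F_{12}F_{13}F_{23}$, let $w(A)$ be the total weight of
its branches there, counted with multiplicity. This number depends only
on $Z$. For a function $\phi$ on the set of junctions, put
$$\av{\phi}=\sum_Z\phi(Z)\deg Z.$$

Say that a divisor \emph{lies over} $ij$ if it is supported on $F_{ij}$.
If $A$ and $B$ lie over different pairs among $12,13,23$, then B\'ezout's
theorem gives
\begin{equation}\label{eq:bez1}
\av{w(A)\,w(B)}=\deg A\,\deg B.
\end{equation}
Suppose instead that $A$ and $B$ both lie over $12$, are
\Sym{n-2}-invariant, and have no common component. By
Lemma~\ref{lm:meet}, their intersection is shared equally among the $n-2$
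triples $\{1,2,l\}$. Thus
\begin{equation}\label{eq:bez2}
\av{w(A)\,w(B)}=\frac{\deg A\,\deg B}{n-2}.
\end{equation}

Number the pairs $12,13,23$ by $1,2,3$. Let $r_i,c_i,u_i$ be the weights
of the corresponding divisors $R,C,U$ at a junction. Then $r_i\geq c_i$,
and $r_i=0$ exactly when $c_i=0$. Moreover,
\begin{equation}\label{eq:RH}
r_i+c_i+u_i=\delta,\qquad r_1+r_2+r_3=2\delta-\alpha-\beta.
\end{equation}
These equations imply
\begin{equation}\label{eq:abc}
(c_1+u_1)+(c_2+u_2)=r_3+\alpha+\beta.
\end{equation}
When $c_1>0$, we have $c_1+c_2+u_2\geq\alpha+\beta$. Exchanging the roles
of $2$ and $3$ as well, we find that
\begin{equation}\label{eq:umin}
u_1\leq\min(r_2,r_3)\qquad\text{if }c_1>0.
\end{equation}

\subsection{A sum formula}

At each junction define
$$
\Lambda=\frac12\sum_{i<j}r_ir_j-\sum_ir_iu_i,\qquad
P=\sum_{i\neq j}r_ic_j,\qquad
q=\frac14\sum_{i<j}(r_i-r_j)^2.
$$
From \eqref{eq:bez1}, \eqref{eq:bez2}, and \eqref{eq:degree},
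\begin{equation}\label{eq:sum}
\av{P}=6rc,\qquad
\av{\Lambda}=\frac32r^2-\frac{3ru}{n-2}=\frac{3r(c-1)}{n-2}.
\end{equation}
Eliminating the $u_i$ by means of \eqref{eq:RH} gives
\begin{equation}\label{eq:sos}
\Lambda=\sum_ir_i\Bigl(c_i-\frac{\alpha+\beta}2\Bigr)+q.
\end{equation}

Call a junction \emph{simple} if $\alpha=\beta=c_1=c_2=c_3=1$. At such a
junction $C_{12},C_{13},C_{23}$ cross like three lines through a point,
and $\Lambda=q$.

\begin{lemma}\label{lm:ineq}
At a junction that is not simple, $P\leq28\Lambda$.
\end{lemma}

\begin{proof}
The computation is in the appendix.
\end{proof}

Since $\av{\Lambda}$ is much smaller than $\av{P}$ for large $n$, most
junctions must be simple. To make this precise, put
$$
\eps=\frac{28}{n-2},\qquad\mu=\frac rc\geq1,\qquad
\phi_D=\min\Bigl(1,\frac{e_D-1}{\mu}\Bigr).
$$

\begin{lemma}\label{lm:most}
The simple junctions have total degree at least $(1-\eps)c^2$. Also,
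$$\sum_{D\mid C_{12}}\phi_D\deg D\geq(1-\sqrt\eps)\,c.$$
\end{lemma}

\begin{proof}
Let
$$T=\frac{P}{3\mu}-\frac1{3\mu^2}\sum_{i<j}r_ir_j,$$
so that $\av{T}=c^2$. At a junction that is not simple,
$T\leq28\Lambda/(3\mu)$. At a simple one,
$$T=\frac13\sum_i\Bigl(1-\Bigl(1-\frac{r_i}\mu\Bigr)^2\Bigr)
+\frac{2\Lambda}{3\mu^2},$$
and the last term is again at most $28\Lambda/(3\mu)$. By \eqref{eq:sum}
and symmetry,
$$\sum_{Z\ \mathrm{simple}}
\Bigl(1-\Bigl(1-\frac{r_1}\mu\Bigr)^2\Bigr)\deg Z\geq(1-\eps)c^2.$$
This proves the first claim.

A simple junction lies on one component $D$ of $C_{12}$, and there
$r_1=e_D-1$. By \eqref{eq:bez1}, the simple junctions on $D$ have total
degree at most $c\deg D$. The left side above is therefore at most
$c\sum_D(1-(1-\phi_D)^2)\deg D$. Hence
$\sum_D(1-\phi_D)^2\deg D\leq\eps c$, and the Cauchy--Schwarz inequality
gives the second claim.
\end{proof}

\section{Mirrors as critical values: freeness, uniqueness, and
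factorization}

We can now state and prove the main results.

\begin{thm}\label{thm:free}
The maps $g_1,g_2,g_3,\dots$ generate a free semigroup.
\end{thm}

\begin{thm}\label{thm:low}
An admissible map of degree at most $n(n-2)/2$ is one of the $g_b$. In
particular, for $n\geq5$, Crass's map $g_1$ is the only admissible map of
degree at most $n+1$.
\end{thm}

\begin{thm}\label{thm:main}
For $n\geq600$, every admissible map is a composition of maps $g_b$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $F=G_b\circ y$, where $y$ lifts an admissible map or the identity. It
suffices to recover $b$ and $y$, the latter up to a scalar, from $F$.

Write $(G_b)_{12}=x_{12}^{2b+1}U$. The form $U$ is reduced and contains
no mirror. Hence $U\circ y$ is reduced and prime to $y_{12}$. The
multiple factors of $F_{12}$ therefore make up $y_{12}^{2b+1}$. Some
factor of $y_{12}$ is simple: otherwise the number $r$ attached to $y$
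would be at least $\frac12\deg y$, contrary to \eqref{eq:degree}. Thus
$2b+1$ is the least $e_D$ greater than $1$. This determines $b$, then
$y_{12}$, and then $y$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $h$ be the product of an \Sym{n-2}-orbit of components of $F_{12}$
other than $H_{12}$. The group \Sym{n-2} acts on $h$ by a character.
Since $x_{34}$ does not divide $F_{12}$, this character is trivial.

Let $\omega$ be a primitive $(n-2)$th root of unity, and put
$$v=(0,0,1,\omega,\dots,\omega^{n-3}).$$
There is an $(n-2)$-cycle $\sigma\in\Sym{n-2}$ with $\sigma v=\omega v$.
Suppose that $h(v)=0$. Since $v\in H_{12}$, Lemma~\ref{lm:meet} gives
$F_1(v)=F_2(v)=F_l(v)$ for some $l\geq3$. As
$\sigma F(v)=\omega^dF(v)$, the same holds for every $l$. Then $F(v)=0$,
which is impossible. Thus $h(v)\neq0$, and invariance gives
$\omega^{\deg h}=1$. In particular, $\deg h\geq n-2$.

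By hypothesis $r=2(d-1)/n<n-2$. So $H_{12}$ is the only multiple
component of $F_{12}$. Its multiplicity is odd, say $2b+1$, because the
transposition $(12)$ changes the sign of $F_{12}$. Then $d=nb+1$. By
Lemma~\ref{lm:divide}, $G_b'(x)^{-1}F(x)$ is a linear map. It is
equivariant, hence scalar. Euler's identity now shows that $F$ is a
multiple of $G_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:y} below supplies a finite equivariant map $y$ for
which $y^{-1}(X)$ is the critical set of $F$.
Proposition~\ref{prop:factor} shows that $F$ is a constant multiple of
$G_b\circ y$ for some $b\geq1$. A critical point of $y$ is critical for
$F$, so $y$ sends it into $X$. Thus $y$ either lifts an admissible map of
smaller degree or is linear, and hence scalar. Induction on the degree
completes the proof.
\end{proof}

For the rest of this section $n\geq600$. Then
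$$\eps<0.047,\qquad2\sqrt\eps<0.434.$$

\subsection{Construction of the factor}

\begin{prop}\label{prop:y}
There is a finite homogeneous equivariant map $y:V\to V$ such that each
$y_{ij}$ has the same irreducible factors as $C_{ij}$.
\end{prop}

We build $y$ three indices at a time. A \emph{relation} on a set $S$ of
indices is a tuple $(y_i)_{i\in S}$ of forms of one degree, not all
equal, such that $C_{ij}$ divides $y_{ij}$ for all $i\neq j$ in $S$. Only
the differences $y_{ij}$ matter. If $y$ and $\tilde y$ are relations on
$\{1,2,3\}$, then $C_{12}C_{13}C_{23}$ divides
$y_{12}\tilde y_{13}-y_{13}\tilde y_{12}$. Hence
\begin{equation}\label{eq:prop}
y\text{ and }\tilde y\text{ are proportional over }\mathbf{C}(V)
\quad\text{if }\deg y+\deg\tilde y<3c.
\end{equation}

\begin{lemma}\label{lm:triple}
The least degree of a relation on $\{1,2,3\}$ is $c+k$ with
$0\leq k<c/20$. This minimal relation is unique up to a scalar, and its
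differences are nonzero. After division by their greatest common divisor,
the differences take the form $C'_{ij}B'_{ij}$, where
$$
C'_{ij}\mid C_{ij},\qquad\deg C'_{ij}=c-k'',\qquad
\deg B'_{ij}=k',\qquad k'+2k''=k.
$$
The form $C''_{ij}=C_{ij}/C'_{ij}$ is prime to $C'_{ij}B'_{ij}$.
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the kernel of
$$(C_{12},C_{23},C_{31}):\mathcal{O}(-c)^3\longrightarrow\mathcal{O}$$
on \CP{n-2}. It is reflexive of rank $2$, and the relations of degree $j$
are the nonzero sections of $\mathcal{K}(j)$. Let $W$ be the scheme cut
out by the three forms. Its part of codimension $2$ contains all simple
junctions. The first two Chern classes of $\mathcal{K}$ thus have degrees
$$\kappa_1=-3c,\qquad\kappa_2=3c^2-\deg W\leq(2+\eps)c^2.$$

Bogomolov's inequality \cite[Theorem 7.3.1]{hl} says that a
slope-semistable torsion-free sheaf of rank $2$ on projective space has
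$\kappa_1^2\leq4\kappa_2$. That fails here. So $\mathcal{K}$ contains a
line bundle $\mathcal{O}(-j)$ with $j<3c/2$. Take $j=c+k$ minimal;
clearly $k\geq0$. The resulting section of $\mathcal{K}(j)$ vanishes on
no divisor. Its cokernel is a twisted ideal sheaf, so the second Chern
class of $\mathcal{K}(j)$ is nonnegative:
$$\kappa_2-3cj+j^2\geq0.$$
This gives $k(c-k)\leq\eps c^2$. Since $k<c/2$, we get $k<c/20$.

Write $y_{ij}=B_{ij}C_{ij}$. No $B_{ij}$ is zero, because the $C_{ij}$
are pairwise coprime and $k<c$. By minimality the $B_{ij}$ have no common
factor. Uniqueness then follows from \eqref{eq:prop}.

Again by minimality, an irreducible common factor of the $y_{ij}$ must
divide some $C_{ij}$ and not the corresponding $B_{ij}$. The greatest
common divisor is therefore $C''_{12}C''_{13}C''_{23}$, where $C''_{ij}$
divides $C_{ij}$ and is prime to $B_{ij}$. By uniqueness and symmetry,
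the three factors have one degree $k''$. Take
$B'_{12}=B_{12}/(C''_{13}C''_{23})$, and similarly for the other pairs.
\end{proof}

Call this quotient of the minimal relation the \emph{reduced triple} on
$\{1,2,3\}$. By symmetry there is one on every set of three indices.

For an irreducible hypersurface $\Gamma$, let $\widetilde\Gamma$ be the
normalization of a general plane section of $\Gamma$. This curve avoids
the $F$-preimage of every flat of codimension $3$. A given form of degree
$j$ that is prime to $\Gamma$ has $j\deg\Gamma$ zeros on it.

\begin{lemma}\label{lm:glue}
There is a homogeneous polynomial map $y:V\to V$ whose restriction to any
three indices is a constant multiple of the reduced triple. It commutes
with \Sym{n} up to scalars.
\end{lemma}

\begin{proof}
We first treat four indices. Let $(y_1,y_2,y_3)$ be the minimal relation.
For $i<j\leq3$, the minimal relation on $\{i,j,4\}$ gives a nonzero form
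of degree $k$ that multiplies $C_{ij}$ into the ideal $(C_{i4},C_{j4})$.
Let $h$ be the product of these three forms. Then
$hy_{ij}\in(C_{i4},C_{j4})$.

Choose a form $Y$ congruent to $hy_i$ modulo $C_{i4}$ for $i=1,2$. The
forms $C_{14},C_{24},C_{34}$ are a regular sequence, since $F$ is finite.
Hence
$$Y-hy_3\in(C_{14},C_{34})\cap(C_{24},C_{34})=(C_{14}C_{24},C_{34}).$$
After changing $Y$ by a multiple of $C_{14}C_{24}$, we have a relation
$(hy_1,hy_2,hy_3,Y)$ of degree $c+4k$. As $2c+5k<3c$, \eqref{eq:prop}
shows that it is proportional to the minimal relation on each of its
triples.

Now put $y_1=0$ and $y_2=1$. Define rational functions $y_l$ by requiring
$(y_1,y_2,y_l)$ to be proportional to the minimal relation. The case of
four indices, applied to $\{1,2,l,p\}$, gives the same property for
$(y_1,y_l,y_p)$. Applied to $\{1,l,p,s\}$, it gives the property for
every triple. Clear denominators, so that the $y_{ij}$ become forms with
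no common factor. The resulting map $y$ is determined up to a scalar, and
so commutes with \Sym{n} up to scalars.

It remains to show that $y_{12}$ and $y_{13}$ are coprime. Suppose that
they share a component $\Gamma$. We may assume that $\Gamma$ does not
divide $y_{14}$. For $j=2,3$, let $y^j$ be the reduced triple on
$\{1,j,4\}$. On $\Gamma$ we have
$$y^j_{14}=y^j_{j4}\not\equiv0.$$
The greatest common divisor $C^*$ of $C_{14},y^2_{14},y^3_{14}$ has
degree at least $c-2k''$. At a zero of $C^*$ on $\widetilde\Gamma$, one
of $C_{24},C_{34}$ is nonzero. If $C_{j4}$ is nonzero, then $\ord C^*$ is
at most the order of the factor $B'_{j4}$ of $y^j_{j4}$. Counting zeros
gives $c-2k''\leq2k'$. Then $c\leq2k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:y}]
Take $y$ from Lemma~\ref{lm:glue}. Its degree is $m=c-k''+k'$, and
$C'_{ij}$ is the greatest common divisor of $y_{ij}$ and $C_{ij}$. Define
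effective real divisors
$$\Phi_{ij}=\sum_{D\mid C'_{ij}}\phi_D\,D,\qquad
R^*_{ij}=R_{ij}-\mu\Phi_{ij}.$$
Then $\Phi_{ij}\leq y_{ij}$ as divisors. Lemma~\ref{lm:most} gives
$\deg\Phi_{ij}\geq(1-\sqrt\eps)c-k''$. Consequently,
\begin{equation}\label{eq:Phi}
2\deg\Phi_{ij}-m>0.516\,c,\qquad 2\deg R^*_{ij}<0.484\,r.
\end{equation}

\emph{Every component of $y_{12}$ divides $C_{12}$.} Suppose that
$\Gamma$ does not. Some partial derivative $\partial F_{12}$ is then
prime to $\Gamma$; otherwise Euler's identity would make $\Gamma$ a
multiple component of $F_{12}$. For $l\geq3$,
$$\partial F_{12}=\partial F_{1l}-\partial F_{2l}\in(R_{1l},R_{2l}).$$
On $\widetilde\Gamma$ we have $y_{1l}=y_{2l}\not\equiv0$. So, at each
point of this curve,
\begin{align*}
\ord\partial F_{12}&\geq\mu\min(\ord\Phi_{1l},\ord\Phi_{2l})\\
&\geq\mu\,(\ord\Phi_{1l}+\ord\Phi_{2l}-\ord y_{1l}).
\end{align*}
At a given point the minimum is positive for at most one $l$. Sum over
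the points and over $l$, and divide by $\deg\Gamma$. By \eqref{eq:Phi},
$$\frac n2\,r=d-1>0.516\,(n-2)\,r.$$
This is false for $n\geq600$.

\emph{Every component of $C_{12}$ divides $y_{12}$.} We must show that
$k''=0$. By the previous step, $y_{ij}$ lies over $ij$. At a junction,
the equation $y_{12}=y_{13}-y_{23}$ gives
$w(y_{12})\geq\min(w(y_{13}),w(y_{23}))$. If the junction lies on
$C''_{12}$, then \eqref{eq:umin} yields
$$u_1\leq\min(r_2,r_3)\leq\mu\,w(y_{12})+w(R^*_{13})+w(R^*_{23}).$$
Multiply by $w(C''_{12})$ and sum over the junctions. The divisor
$C''_{12}$ is \Sym{n-2}-invariant and prime to both $U_{12}$ and
$y_{12}$. If $k''>0$, then \eqref{eq:bez1} and \eqref{eq:bez2} give
$$\frac{u}{n-2}\leq\frac{\mu m}{n-2}+0.484\,r.$$
Here $\mu m\leq1.05\,r$, while $u\geq\frac{n-2}2r-r$ by
\eqref{eq:degree}. We obtain $0.016\leq2.05/(n-2)$, which is false as
well.

Finally, if $y(x)=0$, then every $C_{ij}$ vanishes at $x$. Hence $F(x)=0$
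and $x=0$. So $y$ is finite, and it is equivariant by
Lemma~\ref{lm:glue}.
\end{proof}

\subsection{Division by the factor}

\begin{prop}\label{prop:factor}
For some $b\geq1$, the map $F$ is a constant multiple of $G_b\circ y$.
\end{prop}

If the proposition holds, every component of $C_{12}$ occurs $2b+1$ times
as often in $F_{12}$ as in $y_{12}$. We first show that this ratio is
nearly constant. Write
$$
y_{12}=\prod_{D\mid C_{12}}D^{\nu_D},\qquad
\eta_D=\frac{e_D}{\nu_D},\qquad m=\deg y=c+k,\qquad E=r+c.
$$
Since $y$ is finite, $\Jac y$ vanishes to order exactly $\nu_D-1$ along
$D$. Thus
$$\Xi=\Jac y\Big/\prod_{i<j}(y_{ij}/C_{ij})$$
is a form prime to $C_{12}$. Its degree is $\frac{n-1}2\Theta$, where
\begin{equation}\label{eq:Theta}
\Theta=2(m-1)-nk\geq0.
\end{equation}

\begin{lemma}\label{lm:eta}
Set $\displaystyle\eta=\frac Em+\frac{\Theta}{(n-3)m}$. For every
component $D$ of $C_{12}$,
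$$0\leq\eta-\eta_D\leq\frac{(n-1)\Theta}{2(n-3)m}.$$
\end{lemma}

\begin{proof}
Replace $D$ by the union of its \Sym{n-2}-orbit, on which $e_D$ and
$\nu_D$ are constant. Call a junction \emph{full} if $c_1,c_2,c_3>0$, and
let $\av{\cdot}'$ denote the sum over the full junctions.

If two of $y_{12},y_{13},y_{23}$ vanish on a junction, so does the third.
Hence a junction on $D$ that is not full has $c_2=c_3=0$. By
\eqref{eq:abc}, $F_{12}$ has only one branch there. Such junctions can
therefore be omitted when we intersect $D$ with other components of
$F_{12}$, or with components of $C_{13}$ and $C_{23}$.

At a full junction, each of the three $y_{ij}$ is a unit times a weighted
homogeneous polynomial. These polynomials are nonconstant and pairwise
coprime. The terms of least weight in $y_{12}+y_{23}+y_{31}=0$ must
cancel, so all three polynomials have the same weight $\delta'$ and
belong to a pencil. The Jacobian of this pencil is nonzero of weight
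$2\delta'-\alpha-\beta$. The repeated branches contribute to it a factor
of weight $\sum_i(\delta'-c_i)$. Hence
$$\xi:=c_1+c_2+c_3-\delta'-\alpha-\beta\geq0.$$

In the coordinates of Lemma~\ref{lm:local}, every coefficient of
$dy_{12}\wedge dy_{13}$ has weighted order at least
$2\delta'-\alpha-\beta$ in $z$. The same is then true of $\Jac y$. So
$\Xi$ has weighted order at least $\xi$, and meets $D$ along the junction
with multiplicity at least $w(D)\xi$. By B\'ezout's theorem and symmetry,
\begin{equation}\label{eq:tau}
0\leq\tau:=\frac{n-2}{\deg D}\,\av{w(D)\,\xi}'\leq\deg\Xi
=\frac{n-1}2\Theta.
\end{equation}

Put $E_i=r_i+c_i$. At a full junction, \eqref{eq:RH} gives
$$2u_1=E_2+E_3-(1+\eta_D)\,\delta'-(E_1-\eta_D\delta')-\xi.$$
Multiply by $w(D)$ and sum. Formula \eqref{eq:bez1} applies to $E_2$,
$E_3$, and $\delta'=w(y_{13})$. Formula \eqref{eq:bez2} applies to $u_1$.
It also applies to $E_1-\eta_D\delta'$, which is the weight of an
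invariant real divisor over $12$ that has degree $E-\eta_Dm$ and does not
involve $D$. The result is
$$2u=(n-2)\bigl(2E-(1+\eta_D)m\bigr)-(E-\eta_Dm)-\tau.$$
By \eqref{eq:degree}, $2u=(n-2)E-nc+2$. Substitution gives
$$(n-3)(\eta_Dm-E)=\Theta-\tau.$$
Thus $\eta-\eta_D=\tau/((n-3)m)$, and \eqref{eq:tau} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
\emph{The choice of $b$.} Let $e=\lfloor\eta\rfloor$. Let $A_{ij}$ be the
product of the components of $C_{ij}$ with $\nu_D=1$ and $e_D=e$. We have
\begin{equation}\label{eq:markov}
\sum_{D\mid C_{12}}(\eta-\eta_D)\,\nu_D\deg D=\eta m-E
=\frac{\Theta}{n-3}<\frac{2m}{n-3},
\end{equation}
and each term is nonnegative. A component with $\nu_D=1$ outside $A_{12}$
has $\eta-\eta_D\geq1$, so these components have total degree less than
$2m/(n-3)$. The components with $\nu_D\geq2$ contribute at most $2k$ to
the degree of $y_{12}$, and $2k<4m/n$ by \eqref{eq:Theta}. Therefore
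\begin{equation}\label{eq:A}
\deg A_{ij}>0.98\,m\geq0.98\,c.
\end{equation}

The simple junctions that fail to lie on all of $A_{12},A_{13},A_{23}$
have total degree at most $3c\,(0.02\,c)$. By Lemma~\ref{lm:most}, some
simple junction lies on all three. There $\delta$ is an integer, and
\eqref{eq:RH} reads $3(e-1)=2\delta-2$. So $e=2b+1$ with $b\geq1$. Put
$$\zeta=G_b'(y)^{-1}F.$$

\emph{The degree of $\zeta$.} By \eqref{eq:markov},
$(\eta-e)\deg A_{12}\leq\Theta/(n-3)$. With \eqref{eq:A}, this gives
$$E-em=(\eta-e)m-\frac\Theta{n-3}\leq\frac{\Theta}{49(n-3)}.$$
Using \eqref{eq:degree} and \eqref{eq:Theta}, we find that
$$\deg\zeta=d-nbm=1+\frac n2k+\frac n2(E-em)
\leq m+\frac{nm}{49(n-3)}<1.03\,m.$$

\emph{The poles of $\zeta$.} By Lemma~\ref{lm:divide}, the order of the
pole along $D$ is at most the integer
$$j_D=\max\bigl(0,\ \nu_D(e-1-\eta_D)\bigr).$$
Lemma~\ref{lm:eta} and the inequality $\Theta<2m-nk$ give
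$$e-1-\eta_D<\frac1{n-3}\Bigl(2-\binom n2\frac km\Bigr).$$
If $j_D>0$, it follows that $\binom n2k<2m$, that $\nu_D\geq2$, and that
$j_D\leq4(\nu_D-1)/(n-3)$. Now $\sum_D(\nu_D-1)\deg D=k$. So, whether or
not there are poles, $\zeta$ has a denominator $\Omega$ with
$$\deg\Omega\leq\frac{8m}{n-3}<0.02\,m.$$

\emph{Conclusion.} By Lemma~\ref{lm:divide}, $\zeta$ is regular at a
general point of $A_{ij}$, and $\zeta_{ij}$ vanishes there. Hence
$A_{12}A_{13}A_{23}$ divides the form
$$\Omega\,(\zeta_{12}\,y_{13}-\zeta_{13}\,y_{12}).$$
This form has degree less than $2.05\,m$, while the divisor has degree
greater than $2.94\,m$. So the form is zero. The same holds with any
index in place of $3$. Thus $\zeta$ is a rational function times $y$. By
Euler's identity, $F=\lambda\cdot G_b\circ y$ for a rational function
$\lambda$. Both $F$ and $G_b\circ y$ vanish only at the origin, so
$\lambda$ has neither zeros nor poles and is constant.
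\end{proof}

\section{Mirrors as critical values: global dynamics}

The definition of an admissible map does not require any mirror to be
critical, or any point to be attracting. For large $n$, both follow.

\begin{thm}\label{thm:dyn}
Let $f$ be a composition of maps $g_b$; for instance, let $f$ be any
admissible map with $n\geq600$. Every vertex is a fixed point of $f$ with
zero derivative. The basins of the vertices make up the Fatou set of $f$,
and their union is dense.
\end{thm}

For $f=g_1$ this is due to Crass and Ueno. We combine Crass's descent
through the flats with a theorem of Astorg \cite[Theorem C]{astorg}, in
the following special case. Suppose that the postcritical set of a
holomorphic map of projective space is a finite union of hyperplanes with
Kobayashi hyperbolic complement. Then its Fatou set is a union of basins
of superattracting cycles, whose points are intersections of those
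hyperplanes.

\begin{proof}
Each $x_{ij}^3$ divides $F_{ij}$. A vertex is cut out by some of the
$x_{ij}$, so it is fixed and the derivative vanishes there.

Let $L$ be a flat of positive projective dimension, possibly the whole
space. It corresponds to a partition of the indices into $s\geq3$ blocks.
On $L$, the map $G_b$ is the map \eqref{eq:basic} in which $a_l$ is $b$
times the size of the $l$th block. By Lemma~\ref{lm:basic}, the
postcritical set of $f|_L$ is the union of the proper subflats of $L$. On
its complement, the ratios $x_{ij}/x_{il}$ formed from three distinct
blocks omit $0$, $1$, and $\infty$. So the complement is Kobayashi
hyperbolic. By Astorg's theorem, every orbit in the Fatou set of $f|_L$
tends to a vertex. The case $L=\CP{n-2}$ identifies the Fatou set of $f$.

We show by induction on $\dim L$ that the basins are dense in $L$. This
is clear for a vertex. Let $U\subset L$ be a nonempty connected open set.
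If some $f^j(U)$ meets a proper subflat, it does so in a relatively open
set, and the inductive hypothesis applies. Otherwise Montel's theorem,
applied to the ratios above, shows that the iterates of $f|_L$ are normal
on $U$. Then $U$ lies in the basin of a vertex.
\end{proof}

\section{Low dimension: an exception and a query}

Let $n=4$. In suitable coordinates $(x,y,z)$, the group acts by
permutations and even sign changes, and the mirrors are $x=\pm y$,
$x=\pm z$, and $y=\pm z$. With $\lambda=-1+2i$, set
$$\psi(x,y,z)=x\bigl(x^4+2\lambda x^2(y^2+z^2)
+\lambda^2(y^4+z^4)+10y^2z^2\bigr).$$
The map $F=(\psi(x,y,z),\psi(y,z,x),\psi(z,x,y))$ is equivariant.
Expansion shows that its first two components satisfy
$$F_1\mp F_2=(x\mp y)\bigl(x^2+y^2\pm(2+2i)xy+\lambda z^2\bigr)^2.$$

This map is finite. If $xyz\neq0$ and, say, $x^2\neq y^2$, the two
right-hand sides cannot both vanish. If $x^2=y^2=z^2$, then $F_1=x^5$. If
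$z=0$, then $F_1=x(x^2+\lambda y^2)^2$ and $F_2=y(y^2+\lambda x^2)^2$
vanish together only at the origin.

The Jacobian has degree $12$ and is divisible by the six quadratic forms
that lie over the mirrors. So $F$ is admissible, of degree $5=n+1$, and
no mirror is critical. Thus the degree bound in Theorem~\ref{thm:low} is
sharp for $n=4$, and the conclusion of Theorem~\ref{thm:main} fails
there.

Does Theorem~\ref{thm:main} hold for every $n\geq5$? By the results
above, a counterexample would have $n<600$ and degree greater than
$n(n-2)/2$.

\appendix
\section*{Appendix: Proof of the local inequality}

\begin{proof}[Proof of Lemma~\ref{lm:ineq}]
Suppose first that some $r_i$ vanishes, say $r_3=0$. Then
$r_1u_1=r_2u_2=0$ by \eqref{eq:umin}. So $\Lambda=r_1r_2/2$, while
$P=r_1c_2+r_2c_1\leq2r_1r_2$.

Otherwise, order the indices so that $0<c_1\leq c_2\leq c_3$. Then
$c_1\geq\alpha$ and $c_2\geq\beta$. Put $h=\beta-\alpha$. We use
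\eqref{eq:sos} together with the identity
$$q=\tfrac18(r_1+r_2-2r_3)^2+\tfrac38(r_1-r_2)^2$$
and its permutations.

\emph{Case 1: $c_3\geq\alpha+\beta$.} Here
$$\Lambda\geq\tfrac12h(r_2-r_1)+\tfrac12r_3c_3+q.$$
Since $h\leq c_3\leq r_3$,
$$\tfrac12h\,|r_1-r_2|\leq\tfrac14h^2+\tfrac14(r_1-r_2)^2
\leq\tfrac14r_3c_3+\tfrac23q.$$
Hence $\Lambda\geq\frac14r_3c_3+\frac13q$. On the other hand,
\begin{align*}
P\leq2c_3(r_1+r_2+r_3)&\leq6r_3c_3+c_3^2+(r_1+r_2-2r_3)^2\\
&\leq7r_3c_3+8q\leq28\Lambda.
\end{align*}

\emph{Case 2: $c_3<\alpha+\beta$.} Each $c_i$ is the weight of a single
branch. One of the three branches is a binomial, of weight
$s\beta<2\beta$. So $s=1$, and $\beta$ is an integer multiple of
$\alpha$. If $\beta=\alpha$, the junction is simple. Thus
$$\alpha\leq h,\qquad\beta\leq2h,\qquad c_2=c_3=\beta,\qquad
c_1\in\{\alpha,\beta\}.$$
If $c_1=\beta$, then $\Lambda\geq\frac12h\sum r_i\geq P/8$.

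If $c_1=\alpha$, put $\rho=(r_2+r_3)/2\geq\beta$ and $\theta=r_1-\rho$.
Then
$$\Lambda\geq\tfrac12h(\rho-\theta)+\tfrac12\theta^2,\qquad
P=(6\alpha+4h)\rho+2\beta\theta.$$
Consequently,
\begin{align*}
28\Lambda-P&\geq(10h-6\alpha)\rho-(14h+2\beta)\theta+14\theta^2\\
&\geq(10h-6\alpha)(\alpha+h)-\frac{(18h)^2}{56}
\geq8h^2-6h^2>0.\qedhere
\end{align*}
\end{proof}

\end{document}
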